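# A short proof of the near-linear, strongly polynomial bounds for block-structured linear and integer programming

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cslovjecsek, Eisenbrand, Hunkenschröder, Rohwedder and Weismantel showed that block-structured integer programs can be solved in near-linear and strongly polynomial time, and in polylogarithmic parallel time. Their result has two parts, a linear programming algorithm and a proximity theorem. We give a shorter proof of each. The algorithm becomes an induction on the number of linking constraints that never computes a dual optimum. The proximity theorem follows from minimizing a sum of squares, with a better bound. We also derive their running times for $n$-fold programs and for bounded dual treedepth.

## 1. The result

### 1.1 Setting

Write $x=(x_1,\dots,x_n)\in\mathbb R^N$ with $x_i\in\mathbb R^{t_i}$. Let $A=(A_1\ \cdots\ A_n)$ have $r\ge1$ rows, the *linking constraints*. For polyhedra $Q_i$, consider

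$$\max\{c^Tx:\ Ax=b,\ x\in Q\},\qquad Q=Q_1\times\dots\times Q_n. \tag{LP}$$

The integer version is

$$\max\{c^Tx:\ Ax=b,\ x\in X\},\qquad X=X_1\times\dots\times X_n, \tag{IP}$$

where $X_i=\{x_i\in\mathbb Z^{t_i}: B_ix_i=b_i,\ 0\le x_i\le u_i\}$. In (IP) all data except $c$ are integral, and upper bounds may be infinite. The *relaxation* of (IP) is (LP) with $Q_i=\operatorname{conv}X_i$.

A *Graver element* of a matrix is a nonzero integer kernel vector that is not the sum of two such vectors lying in a common closed orthant. Let the positive integer $G$ bound the $\ell_1$-norms of the Graver elements of all $B_i$. Let the positive integer $\Delta$ bound the absolute values of the entries of $A$.

To *solve* a program means to return an optimal solution, to report infeasibility, or, if the program is unbounded, to return an improving ray of the convex hull of its feasible set.

As in [1], algorithms are deterministic and run on a concurrent-read, concurrent-write PRAM. We count arithmetic operations, including rounding for integer programs. All logarithms are binary and are taken to be at least $1$.

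An algorithm is *linear* if it accesses the objective only through linear comparisons. Precisely, the entries of $c$ are *cost numbers*. The algorithm may form new cost numbers as affine expressions in old ones, with ordinary numbers as coefficients. It learns about a cost number only by testing its sign.

### 1.2 Statements

Theorems 1 and 2 are the two main contributions of [1]. Theorem 3 contains the main applications given there.

**Theorem 1 (linear programming).** Suppose that, for each $i$, a linear algorithm optimizes over $Q_i$ in time $T$ on $R_i$ processors. Then a linear algorithm solves (LP) in time $2^{O(r^2)}(T\log R)^{r+1}$ on $R=\sum_iR_i$ processors.

**Theorem 2 (proximity).** Suppose that (IP) is feasible and that $x^*$ is an optimal vertex of its relaxation. Then (IP) has an optimal solution $z$ with

$$\|z-x^*\|_1\le rG\,(2r\Delta G+1)^r.$$

The bound stated in [1] is $(2r\Delta G+1)^{r+4}$.

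An *$n$-fold* program is (IP) in which every $B_i$ has $s\ge1$ rows and $t$ columns, so $N=nt$. A matrix has *dual treedepth* $0$ if it has no rows. It has dual treedepth at most $d$ if, up to permutations, it is block-diagonal and deleting at most one row from each block leaves dual treedepth at most $d-1$. As in [1], this decomposition is given.

**Theorem 3 (running times).** Consider programs with equality constraints and $N$ variables $0\le x\le u$. In the integer cases, let $\Delta\ge2$ bound the absolute values of all entries of the constraint matrix. These programs can be solved within the following bounds.

| Problem | Parallel time | Processors | Sequential operations |
|---|---|---|---|
| $n$-fold, integer | $2^{O(r^2+rs^2)}\log^{O(rs)}(N\Delta)$ | $(rs\Delta)^{O(r^2s+s^2)}N$ | $2^{O(rs^2)}(rs\Delta)^{O(r^2s+s^2)}N^{1+o(1)}$ |
| $n$-fold, continuous | $2^{O(r^2+rs^2)}\log^{O(rs)}N$ | $N$ | $2^{O(r^2+rs^2)}N^{1+o(1)}$ |
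| treedepth $d$, integer | $2^{O(d2^d)}\log^{O(2^d)}(N\Delta)$ | $\Delta^{O(2^d)}N$ | $2^{O(d2^d)}\Delta^{O(2^d)}N^{1+o(1)}$ |
| treedepth $d$, continuous | $2^{O(2^d)}\log^{2^{d+1}-2}N$ | $N$ | $2^{O(d2^d)}N^{1+o(1)}$ |

### 1.3 Previous work

The first fixed-parameter algorithm for $n$-fold programs is due to Hemmecke, Onn and Romanchuk [2]. Its parameter dependence was improved in [3, 4], and the algorithm of [4] is strongly polynomial. Near-linear algorithms whose operation counts depend on the encoding length appeared in [5, 6]. The paper [1] was the first to be both near-linear and strongly polynomial.

To my knowledge, [1] contains the only previous proof of these theorems. The later algorithms for separable convex objectives [7, 8] depend on the sizes of the numbers. The recent strongly polynomial algorithms for general linear programming [9, 10] need explicit constraints and have running times of high degree, so they do not imply the bounds above.

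### 1.4 What is new

**Linear programming.** The proof in [1] minimizes the Lagrangian over affine subspaces by simulating an algorithm at an unknown dual optimum. Each comparison takes three recursive calls, two of them perturbed by a symbolic $\varepsilon$. The dual optimum is then reconstructed. A separate argument and a linear-time algorithm for fixed-dimensional linear programming recover a primal solution.

We replace these steps by one invariant: a list of points of $Q$ *covers* all multipliers outside an open polyhedron. A comparison takes one recursive call to Theorem 1 itself. The answer is a convex combination of the listed points, found by brute force.

**Proximity.** To find an integer point near $x^*$, the proof in [1] counts fractional blocks, describes the cones of their minimal faces, applies Carathéodory's theorem, and inducts over faces. It obtains distance $r^3G$. We write $x^*$ as an average of integer points with least second moment, and one exchange gives distance $rG$. The same representation replaces the facial argument in the second half of their proof.

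**Rounding.** The rounding step in [1] requires a vertex, but an optimal convex combination need not be a vertex. We round an arbitrary optimal solution.

**Borrowed ideas.** Simulating a parallel algorithm is due to Megiddo [11], recursion on the dimension to Norton, Plotkin and Tardos [12], and the master program to Dantzig and Wolfe [13]. Lemma 5 is a compact form of the pairing trick of Megiddo, Dyer and Clarkson [14, 15, 16]. Exchanges that decrease a separable convex function are standard [17, 8]. The use of the Steinitz lemma follows [18, 3, 1]. Lemma 9 is due to Bárány and Grinberg [19]. The relaxation and the dynamic program are those of [1]; see also [6].

We prove everything we need from these sources. Besides linear programming duality and basic solutions, we use three classical facts.

- **Sorting** [20]. One can sort $R$ numbers by comparisons in time $O(\log R)$ on $R$ processors.
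- **Meyer's theorem** [21]. The integer hull of a rational polyhedron, if nonempty, is a polyhedron with the same recession cone. In particular, a feasible integer program with bounded objective has an optimum.
- **The Steinitz lemma** [22]. Vectors in $\mathbb R^r$ of norm at most $\rho$ and with sum zero can be ordered so that every partial sum has norm at most $r\rho$.

## 2. Proof of Theorem 1

Running the block algorithms side by side gives a linear algorithm $\mathcal A$ that optimizes over $Q$ in time $O(T)$ on $R$ processors. We use nothing else about the blocks. The time bound includes writing a solution, so $N=O(RT)$.

We induct on $r$. The case $r=0$ is $\mathcal A$. Assume for now that $Q$ is bounded; Section 2.4 adds rays.

### 2.1 Covers

For $x\in Q$ define an affine function of $\lambda\in\mathbb R^r$ by

$$\varphi_x(\lambda)=c^Tx+\lambda^T(Ax-b).$$

Then $x$ is feasible exactly when $\varphi_x$ is constant, and this constant is the value of $x$. Let OPT be the value of (LP), or $-\infty$ if it is infeasible. Say that $x$ **covers** $\lambda$ if $\varphi_x(\lambda)\ge\mathrm{OPT}$.

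It suffices to find a short list of points that together cover $\mathbb R^r$. Indeed, for any affine functions $\varphi_1,\dots,\varphi_m$, linear programming duality gives

$$\inf_\lambda\max_j\varphi_j(\lambda)=\max\{\gamma:\ \text{the constant function }\gamma\text{ is a convex combination of the }\varphi_j\},\tag{1}$$

where $\max\emptyset=-\infty$. For a covering list, the left side is at least OPT. The map $x\mapsto\varphi_x$ preserves convex combinations. So optimal weights on the right give an optimal solution of (LP), and if there are no admissible weights then (LP) is infeasible.

The right side of (1) is a linear program with $r+1$ equations in $m$ nonnegative weights. We solve it by trying all basic solutions, in $r^{O(1)}(m+1)^{r+1}$ operations.

**Lemma 4.** Let $f$ be a nonconstant affine function on $\mathbb R^r$. By solving one instance with $r-1$ linking constraints, we either learn that (LP) is infeasible, or find a point that covers a known one of the half-spaces $\{f\ge0\}$ and $\{f\le0\}$.

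*Proof.* Let $H=\{f=0\}$. Among the $x\in Q$ for which $\varphi_x$ is constant on $H$, maximize that constant. If we write $H=\lambda_0+D\,\mathbb R^{r-1}$ with an $r\times(r-1)$ matrix $D$, this is the instance

$$\max\{(c+A^T\lambda_0)^Tx:\ D^TAx=D^Tb,\ x\in Q\}.$$

Every feasible point of (LP) is a candidate. Hence either both programs are infeasible, or the optimum $x$ satisfies $\varphi_x=\gamma$ on $H$ for some $\gamma\ge\mathrm{OPT}$. In the latter case $\varphi_x=\gamma+\alpha f$, where $\alpha$ is determined by $Ax-b=\alpha\nabla f$. So $x$ covers $\{\alpha f\ge0\}$. ∎

We maintain a list of points and an open polyhedron $K$, such that **the list covers everything outside $K$**. Initially the list is empty and $K=\mathbb R^r$. To **cut** along $f$, apply Lemma 4, append the point to the list, and remove the covered closed half-space from $K$. If the lemma reports infeasibility, stop.

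### 2.2 Many signs from few cuts

An affine function is **settled** if we know a sign ($+$, $0$ or $-$) that it has at every point of $K$. It stays settled as $K$ shrinks. One sign test settles a constant function. Since $K$ is open, a nonconstant $f$ is settled once we know that $f\ge0$ on $K$, or that $f\le0$ on $K$.

**Lemma 5.** Suppose that at most $R$ affine functions involve only $k$ coordinates of some linear coordinate system on $\mathbb R^r$. We can settle at least half of them with at most $18^k$ cuts and $2^{O(k)}r^{O(1)}\log R$ further time.

*Proof.* For $k=1$, test the constant functions, and scale the others to the form $\lambda_1-\gamma_j$. A cut along the one with median $\gamma_j$ settles at least half of them.

Let $k\ge2$. By induction, settle half of the functions that do not involve $\lambda_1$. Scale the others to the form $\lambda_1+\alpha_j\lambda_2+\cdots$. If $\alpha$ is the median of the $\alpha_j$, take $\lambda_1+\alpha\lambda_2$ as the new first coordinate, so that the median becomes $0$.

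Sort by $\alpha_j$. Pair the first function with the last, the second with the second last, and so on. A middle function is paired with itself. In each pair $f,g$, one coefficient of $\lambda_2$ is at most $0$ and the other is at least $0$. Thus some convex combination $h$ of $f$ and $g$ does not involve $\lambda_2$, while $g-f$ does not involve $\lambda_1$.

By induction, settle $g-f$ for half of the pairs, and then settle $h$ for half of those pairs. Consider a pair for which both are settled, say with $f\le g$ on $K$. Then $f\le h\le g$ on $K$. If $h\ge0$ on $K$, then $g$ is settled. If $h\le0$ on $K$, then $f$ is settled.

So three recursive calls and $O(1)$ sorts settle at least $1/8$ of the functions. Do this six times, each time on the functions still unsettled. Since $(7/8)^6<1/2$, the lemma follows. ∎

### 2.3 The algorithm

1. Run $\mathcal A$ on the objective $c+A^T\lambda$, with $\lambda$ indeterminate. Each of its cost numbers is now an affine function of $\lambda$, stored as $r+1$ coefficients. In each step, $\mathcal A$ asks for the signs of at most $R$ such functions. Settle them all by $O(\log R)$ applications of Lemma 5, and give $\mathcal A$ these signs.
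2. Test whether $K$ is empty. If $K=\{f_1>0,\dots,f_m>0\}$, it is empty exactly when the value of (1) for $-f_1,\dots,-f_m$ is nonnegative. If $K$ is nonempty, append the output $v$ of $\mathcal A$ to the list, or stop if $\mathcal A$ reported that $Q$ is empty.
3. Solve (1) for the listed points. Return the resulting convex combination, or report infeasibility if there is none.

If $K$ becomes empty, the signs given to $\mathcal A$ may be inconsistent. We therefore end step 1 if $\mathcal A$ exceeds its time bound or attempts an illegal operation. Step 2 ignores such a run.

**Correctness.** If the final $K$ is empty, the list covers $\mathbb R^r$. Otherwise, for every $\lambda\in K$, step 1 was the true run of $\mathcal A$ on $c+A^T\lambda$. So $v$ maximizes $\varphi_x(\lambda)$ over $x\in Q$. In particular,

$$\varphi_v(\lambda)\ge\varphi_x(\lambda)=c^Tx\quad\text{for every feasible }x.$$

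Thus $v$ covers all of $K$, and again the list covers $\mathbb R^r$.

**Linearity.** Every affine function above has an ordinary gradient and a cost number as its constant term. All scaling factors, the matrices $D$, and the equations in (1) are computed from gradients. For $\lambda_0$ we can take $f(0)$ times an ordinary vector. So the algorithm is linear.

**Time.** Put $\tau=T\log R$. There are $2^{O(r)}\tau$ cuts. Setting up a recursive call and computing $\varphi_x$ for its output take time $r^{O(1)}(T+\log R)$. Hence step 1 takes time $2^{O(r)}\tau^2$ outside the recursive calls. Steps 2 and 3 take time $2^{O(r^2)}\tau^{r+1}$. For an absolute constant $C$, the total time $\theta_r$ therefore satisfies

$$\theta_0\le C\tau,\qquad \theta_r\le C^r\tau\,\theta_{r-1}+C^{r^2}\tau^{r+1}.$$

Since $r+(r-1)^2\le r^2$, induction gives $\theta_r\le(r+1)C^{r^2+1}\tau^{r+1}$.

### 2.4 Unbounded polyhedra

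For general $Q$, the list may also contain rays. For a ray $h$ of $Q$, put $\psi_h(\lambda)=c^Th+\lambda^TAh$, and say that $h$ covers $\lambda$ if $\psi_h(\lambda)>0$.

If the call in Lemma 4 returns a ray $h$, then $\psi_h$ is a positive constant on $H$. So $h$ covers a closed half-space bounded by $H$, as before. If $K\ne\emptyset$ and $\mathcal A$ returns a ray, that ray covers $K$. Thus the final list still covers $\mathbb R^r$. Step 3 now has two cases, which we distinguish by solving (1) for the listed functions $\psi_h$.

- **Some convex combination of the $\psi_h$ is a positive constant.** This gives a ray $h$ of $Q$ with $Ah=0$ and $c^Th>0$. Decide feasibility by a second run with $c=0$, in which this case cannot occur. Then return $h$ or report infeasibility.
- **No such combination exists.** By Farkas' lemma, the set $\Lambda$ on which all listed $\psi_h$ are nonpositive is nonempty. The listed points cover $\Lambda$. By duality, (1) remains true if we restrict $\lambda$ to $\Lambda$ on the left and allow adding nonnegative multiples of the $\psi_h$ on the right. The right side still has $r+1$ equations, and it solves (LP) as before.

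The second run only changes the constant $C$. This proves Theorem 1. ∎

## 3. Proof of Theorem 2

Put $\Gamma=(2r\Delta G+1)^r$, and let $B$ be the block-diagonal matrix with blocks $B_i$. Each Graver element of $B$ is supported in one block, so it has $\ell_1$-norm at most $G$. Also $Q=\operatorname{conv}X$.

For $y,y'\in X$, repeated splitting gives a *decomposition*

$$y'-y=g_1+\dots+g_m$$

into Graver elements of $B$ that lie in a common closed orthant. For every subsum $h$, the points $y+h$ and $y'-h$ lie coordinatewise between $y$ and $y'$. They therefore belong to $X$.

A *representation* of $x$ is a convex combination $x=\sum_y\mu_yy$ of points of $X$. It *uses* $y$ if $\mu_y>0$.

**Lemma 6.** For any real vector $b$, every vertex $x$ of $Q\cap\{Ax=b\}$ has a representation that uses only points $y$ with $\|y-x\|_1\le rG$.

*Proof.* Fix a bounded box containing the points of some representation of $x$. Among representations inside this box, choose one that minimizes $\sum_y\mu_y\|y\|_2^2$. Suppose it uses $y\ne y'$, and decompose $y'-y=g_1+\dots+g_m$.

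Moving a small weight $\varepsilon$ from $y$ to $y+g_j$ shows that $x+\varepsilon g_j\in Q$. Moving weight $\varepsilon$ from $y'$ to $y'-g_j$ shows that $x-\varepsilon g_j\in Q$. Doing both preserves $x$ and changes the sum of squares by

$$\varepsilon\left(\|y+g_j\|_2^2-\|y\|_2^2+\|y'-g_j\|_2^2-\|y'\|_2^2\right)=-2\varepsilon\sum_{l\ne j}g_j^Tg_l .$$

All these inner products are nonnegative, so by minimality they vanish. Hence the $g_j$ are pairwise orthogonal, and so linearly independent.

If $m>r$, their span contains some $h\ne0$ with $Ah=0$. By convexity, $x\pm\delta h\in Q$ for small $\delta>0$, which is impossible at a vertex. Thus $m\le r$ and $\|y-y'\|_1\le rG$. Averaging over $y'$ gives the claim. ∎

**Lemma 7.** Let $w_1,\dots,w_m\in\mathbb Z^r$ have $\ell_\infty$-norm at most $\Delta G$, and suppose that no nonempty subfamily sums to zero. If $\|\sum_jw_j\|_\infty\le k\Delta G$ for an integer $k\ge1$, then $m\le k(\Gamma-1)$.

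*Proof.* Append $k$ integer vectors of norm at most $\Delta G$ that make the total zero. The Steinitz lemma arranges all the vectors into a closed walk on the $\Gamma$ integer points of $[-r\Delta G,r\Delta G]^r$. Deleting the $k$ appended steps leaves at most $k$ walks. None of them visits a point twice, so each has at most $\Gamma-1$ steps. ∎

**Lemma 8.** Suppose that (IP) is feasible, and that a representation of an optimal solution $x^*$ of the relaxation uses $y$. If $\|Ay-b\|_\infty\le k\Delta G$ for an integer $k\ge1$, then (IP) has an optimal solution $z$ with $\|z-y\|_1\le kG(\Gamma-1)$.

*Proof.* Let $z$ be an optimal solution nearest to $y$ in the $\ell_1$-norm, and decompose $z-y=g_1+\dots+g_m$.

Suppose a nonempty subsum $h$ has $Ah=0$. Replacing $y$ by $y+h$ in the representation of $x^*$ gives a feasible point of the relaxation, so $c^Th\le0$. But then $z-h$ is an optimal solution nearer to $y$, a contradiction.

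Hence Lemma 7 applies to the vectors $Ag_j$, whose sum is $b-Ay$. We get $\|z-y\|_1\le mG\le kG(\Gamma-1)$. ∎

*Proof of Theorem 2.* Take any $y$ used in the representation of $x^*$ from Lemma 6. Then $\|y-x^*\|_1\le rG$, and so $\|Ay-b\|_\infty\le r\Delta G$. Lemma 8 with $k=r$ gives

$$\|z-x^*\|_1\le rG(\Gamma-1)+rG=rG\Gamma.\qquad∎$$

Lemma 7 also yields the following bound from [3], which we need later:

$$\text{every Graver element of }\begin{pmatrix}A\\B\end{pmatrix}\text{ has }\ell_1\text{-norm at most }G\Gamma.\tag{2}$$

Indeed, decompose such an element into Graver elements $g_1,\dots,g_m$ of $B$. The vectors $Ag_1,\dots,Ag_{m-1}$ have no nonempty zero-sum subfamily, and their sum is $-Ag_m$. So $m-1\le\Gamma-1$.

## 4. Proof of Theorem 3

### 4.1 Rounding an arbitrary optimal solution

The dynamic program needs proximity only for the partial sums of the linking constraints. This holds without the vertex assumption.

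**Lemma 9** (Bárány and Grinberg [19]). Let $C_1,\dots,C_n\subset\mathbb R^r$ be finite sets of vectors of norm at most $\rho$, with $0\in\operatorname{conv}C_i$. There are $w_i\in C_i$ such that $\|w_1+\dots+w_p\|\le2r\rho$ for all $p$.

*Proof.* Put a probability distribution with mean zero on each $C_i$. For $p=1,\dots,n$, do the following. The weights on $C_1,\dots,C_p$ satisfy $p+r$ equations: each set has total weight $1$, and the $p$ means sum to zero. Replace these weights by a basic nonnegative solution, without enlarging their support. At most $p+r$ weights are then positive, so all but at most $r$ of these distributions are concentrated on one point.

Choose $w_i$ in the final support on $C_i$. Supports only shrink. So for all but at most $r$ indices $i\le p$, the vector $w_i$ equals the mean on $C_i$ after step $p$. For the other indices, the two differ by at most $2\rho$. These $p$ means sum to zero, which gives the bound. ∎

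**Lemma 10.** Suppose that (IP) is feasible and that $x^*$ is any optimal solution of its relaxation. Then (IP) has an optimal solution $z$ with

$$\Big\|\sum_{i\le p}A_i(z_i-x_i^*)\Big\|_\infty\le\omega:=2r^2\Delta G\Gamma\qquad\text{for all }p.$$

*Proof.* Replace each $x_i^*$ by a vertex of the pointed polyhedron $\{x_i\in Q_i:A_ix_i=A_ix_i^*\}$ that maximizes $c_i^Tx_i$. This preserves optimality and the vectors $A_ix_i^*$.

Apply Lemma 6 to each block, and let $Y_i$ be the set of points used for $x_i^*$. The sets $C_i=A_i(Y_i-x_i^*)$ satisfy Lemma 9 with $\rho=r\Delta G$. So there are $y_i\in Y_i$ with

$$\Big\|\sum_{i\le p}A_i(y_i-x_i^*)\Big\|_\infty\le2r^2\Delta G\qquad\text{for all }p.$$

The product of the block representations is a representation of $x^*$ that uses $y=(y_1,\dots,y_n)$. Lemma 8 with $k=2r^2$ gives an optimal $z$ with $\|z-y\|_1\le2r^2G(\Gamma-1)$. The triangle inequality finishes the proof. ∎

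**Proposition 11.** Suppose that, for each $i$, linear algorithms on $R_i$ processors solve

- (a) $\max\{c_i^Tx_i:x_i\in X_i\}$ in time $T$, and
- (b) $\max\{c_i^Tx_i:x_i\in X_i,\ A_ix_i=v\}$, for any given $v\in\mathbb Z^r$, in time $T'$.

Then a linear algorithm solves (IP) in time $2^{O(r^2)}(T\log R)^{r+1}+O(T')$ on $(2r\Delta G)^{O(r^2)}R$ processors, where $R=\sum_iR_i$.

*Proof.* Solve the relaxation by Theorem 1 and (a). If it is infeasible, so is (IP). If it has an improving ray, run the whole algorithm with $c=0$ to test whether (IP) is feasible. If so, return that ray, which is valid by Meyer's theorem.

Otherwise we have an optimum $x^*$. No problem (b) is then unbounded, since its ray would improve $x^*$.

Build a balanced binary tree whose nodes are intervals $I$ of blocks. The *window* of $I$ consists of the integer vectors within $\ell_\infty$-distance $2\omega$ of $\sum_{i\in I}A_ix_i^*$. It has at most $W=(4\omega+1)^r=(2r\Delta G)^{O(r^2)}$ elements.

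For $v$ in the window of a leaf $I$, let $F_I(v)$ be the value of (b). For $v$ in the window of a node $I$ with children $I'$ and $I''$, put

$$F_I(v)=\max_{v'+v''=v}\big(F_{I'}(v')+F_{I''}(v'')\big),$$

where $v'$ and $v''$ range over the children's windows.

Every finite entry $F_I(v)$ is the value of an integer solution on the blocks in $I$ with linking sum $v$. If (IP) is feasible, take $z$ from Lemma 10. Each sum $\sum_{i\in I}A_iz_i$ lies in its window, and by induction its entry is at least $\sum_{i\in I}c_i^Tz_i$. So the root entry for $b$ is the value of (IP). If it is finite, tracing back gives an optimal solution.

Solve all leaf problems in parallel. With concurrent writes, $W^2$ processors find a maximum of $W$ numbers in constant time by comparing all pairs. Hence $O(W^3R)$ processors suffice, and the time outside the leaves is dominated by the bound of Theorem 1. Table entries are only added and compared, so the algorithm is linear. ∎

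### 4.2 The parallel bounds

**Few rows.** Consider a program with $k\ge1$ rows and $t$ variables. Make each variable a block with no equations of its own. Then $G=1$, $T=O(1)$ and $T'=O(k)$. Proposition 11 solves the integer program

$$\text{in time }2^{O(k^2)}\log^{k+1}t\ \text{ on }(k\Delta)^{O(k^2)}t\text{ processors.}\tag{3}$$

Theorem 1 solves the continuous program in the same time on $t$ processors. By (2), the Graver elements of the matrix have norm at most $(2k\Delta+1)^k$.

**$n$-fold programs.** In the continuous case, apply Theorem 1 with $T=2^{O(s^2)}\log^{s+1}t$ and $R=N$. This gives time $2^{O(r^2+rs^2)}\log^{O(rs)}N$.

In the integer case we can take $G=(2s\Delta+1)^s$. Problems (a) and (b) are covered by (3), with $k=s$ and $k=r+s$ respectively. Thus

$$R=((r+s)\Delta)^{O((r+s)^2)}N,\qquad \log R=O\big((r+s)^3\log(N\Delta)\big).$$

Proposition 11 gives time $2^{O(r^2+rs^2)}\log^{O(rs)}(N\Delta)$. The number of processors is

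$$(2r\Delta G)^{O(r^2)}R=(rs\Delta)^{O(r^2s+s^2)}N.$$

**Dual treedepth $d\ge1$.** By adding zero rows, we may assume that the decomposition deletes exactly one row from each block. In the continuous case, apply Theorem 1 with $r=1$ at each level. The time at depth $j$ satisfies $\theta_0=O(1)$ and $\theta_j=O((\theta_{j-1}\log N)^2)$. Hence $\theta_d\le2^{O(2^d)}\log^{2^{d+1}-2}N$, on $N$ processors.

In the integer case, (2) bounds the Graver norms at depth $j$ by $G_j$, where $G_0=1$ and $G_j=3\Delta G_{j-1}^2$. That is, $G_j=(3\Delta)^{2^j-1}$.

Say that a program has *type* $(j,k)$ if it consists of $k$ linking rows above a matrix of dual treedepth at most $j$. After adding a zero row, our program has type $(d,1)$. Type $(0,k)$ is covered by (3). For type $(j,k)$ with $j\ge1$, problem (a) has type $(j-1,1)$ and problem (b) has type $(j-1,k+1)$. So only types with $k\le d+1-j$ occur.

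Level $j$ multiplies the number of processors per variable by at most

$$(2k\Delta G_j)^{O(k^2)}\le\Delta^{O(2^j(d+1-j)^3)}.$$

Since $\sum_{j=0}^d2^j(d+1-j)^3=O(2^d)$, a total of $\Delta^{O(2^d)}N$ processors suffices.

In particular, $\log R=O(2^d\log(N\Delta))$ at every level. Let $L=2^{Cd}\log(N\Delta)$ for a sufficiently large constant $C$. Since $k\le d+1$, the time for type $(j,k)$ satisfies

$$\theta(0,k)\le L^{k+1},\qquad \theta(j,k)\le\tfrac12\big(L\,\theta(j-1,1)\big)^{k+1}+\tfrac12L\,\theta(j-1,k+1).$$

Induction gives $\theta(j,k)\le L^{(k+1)(2^{j+1}-1)}$: the first term has exactly this exponent, and the second has the smaller exponent $1+(k+2)(2^j-1)$. Thus

$$\theta(d,1)\le L^{O(2^d)}=2^{O(d2^d)}\log^{O(2^d)}(N\Delta).$$

### 4.3 The sequential bounds

Multiply the parallel time by the number of processors, and use

$$\log(N\Delta)\le\Delta\log N,\qquad \log^kN\le k^{2k}\,2^{\sqrt{\log N}\,\log\log N}=k^{2k}N^{o(1)}.$$

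The second inequality follows by separating the cases $\log N\le k^2$ and $k<\sqrt{\log N}$. For treedepth, $k=O(2^d)$ gives $k^{2k}=2^{O(d2^d)}$. For $n$-fold programs, $k=O(rs)$ gives $k^{2k}=2^{O(r^2+rs^2)}$, because $2s\log r\le s^2+\log^2r$. This proves Theorem 3. ∎

**Sizes of numbers.** None of these operation counts depends on the objective, the right-hand sides or the upper bounds. Moreover, the loops in these algorithms only select which numbers to combine, or accumulate sums. Each number is built from the input by products, quotients, roundings and sums of $O(N)$ terms, nested to a depth that depends only on $r,s$ or on $d$. For fixed parameters and rational input, all numbers therefore have polynomial length, and the algorithms are strongly polynomial.
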